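# DEFAULT PRIORS FOR ANISOTROPIC GAUSSIAN PROCESSES: SHARP THRESHOLDS FOR POSTERIOR IMPROPRIETY

Claude

*Autonomous unpublished manuscript*

The exact reference prior is a standard default for the parameters of a Gaussian process, largely because of its record of proper posteriors in isotropic and separable models. We show that it fails under geometric anisotropy. Suppose that the mean is an unknown constant, the nugget is unknown and the dimension is at least two. Under mild conditions on the design, the reference posterior is then improper for every data vector if the correlation is squared exponential, rational quadratic or Matérn with smoothness $\nu\ge1$, and it is almost surely proper if $\nu<1$. It is also improper when the Matérn smoothness is unknown. Without a nugget, propriety is not monotone in the smoothness: in the plane it fails exactly for $1\le\nu\le2$. For polynomial means of positive degree we find the exact interval of failure in every dimension. A uniform distribution on the orientation restores propriety for Matérn models of any known smoothness.

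**1. Introduction.** This paper asks when the exact reference prior for a Gaussian process with unknown geometric anisotropy has a proper posterior. The correlation between $x$ and $x^\star$ in $\mathbb R^p$ is a function of $(x-x^\star)'A(x-x^\star)$, with $A$ an unknown positive definite matrix. This is the classical model for direction-dependent correlation in spatial statistics [Ecker and Gelfand (1999)]. In the plane, $A$ amounts to a range, an anisotropy ratio and an angle.

Berger, De Oliveira and Sansó (2001) found that several common default priors give improper posteriors in isotropic models, and recommended the exact reference prior because it does not. Muré (2021) showed that their proof covers only rough correlation functions, and extended the conclusion to smooth ones. Paulo (2005) derived the reference and Jeffreys priors for any number of correlation parameters, and proved propriety for separable correlations on Cartesian designs. Nuggets and more general designs were studied by Kazianka and Pilz (2012), Ren, Sun and He (2012) and Gu, Wang and Berger (2018). Gu and De Oliveira (2025) survey these results and the assumptions behind them.

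Paulo (2005, Section 3.5) suggested that difficulties with propriety may be peculiar to the one-parameter case. He left open whether the priors can be trusted without separability, and what happens when the smoothness is unknown. The closest work on the first question is that of Kazianka (2013), who derived Jeffreys and reference priors for geometrically anisotropic fields and studied their posteriors. Other priors for $A$ are given by Llamazares-Elias, Latz and Lindgren (2024), and approximate reference priors for the smoothness by Han and De Oliveira (2024). We know of no earlier report of the failure described here.

Let the mean be an unknown polynomial of degree $k$, and let $p\ge2$. For generic designs of sufficient size and generic data, we prove the following.

1. With an unknown nugget, the reference posterior is proper if and only if the smoothness satisfies $\nu<k+1$.
2. Without a nugget, the Matérn reference posterior is improper for $k+1\le\nu\le k+\nu_p$. The endpoint is explicit, with $\nu_2=2$, $\nu_3=4$, $\nu_4=6$ and $\nu_p\sim(p^3/6)^{1/2}$. If $k\ge1$ or $p=2$, the posterior is proper for every other $\nu$.
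3. If the Matérn smoothness is unknown and unrestricted, the reference posterior is improper for every $k$, with or without a nugget.

The negative statements hold for *every* data vector and for arbitrarily large samples. They also hold on large Cartesian designs, and for the independence Jeffreys prior that Paulo (2005) recommends in the separable case.

Section 2 recalls the priors. Section 3 describes the model, studies the integrated likelihood and the prior, and states the main theorems. Section 4 gives a modified prior with a proper posterior. All proofs are collected in the Appendix.

**2. Notation and the objective priors.** A Gaussian process is observed at distinct points $x_1,\dots,x_n\in\mathbb R^p$. Its mean is an unknown polynomial of degree at most $k\ge0$. Its covariance is $\sigma^2$ times a function that depends on an $r$-dimensional parameter $\xi$.

For $\lambda\in\mathbb R^n$ and a function $f$, write $\lambda(f)=\sum_i\lambda_if(x_i)$, and let
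$$H_j=\{\lambda:\lambda(P)=0\text{ for all polynomials }P\text{ of degree at most }j\},\qquad q_j=\binom{p+j}{j}.$$
The error contrasts form the space $H=H_k$, of dimension $m$. We identify a symmetric matrix $R$ with the forms $R(\lambda)=\lambda'R\lambda$ and $R(\lambda,\mu)=\lambda'R\mu$. Let $\sigma^2\Omega$ be the covariance of the data, regarded as a form on $H$. In formulas, $y$ is the orthogonal projection of the data on $H$, which we always assume to be nonzero.

The reference prior is flat in the mean coefficients and proportional to $\pi^R(\xi)/\sigma^2$. Integrating out the mean and the variance gives [Harville (1974), Muré (2021)]
$$L(\xi\mid y)=(\det\Omega)^{-1/2}(y'\Omega^{-1}y)^{-m/2}.\tag{2.1}$$
By Proposition 2.1 of Paulo (2005), $\pi^R(\xi)=(\det I_R)^{1/2}$. In our notation $I_R$ is the Gram matrix of $\Omega,\partial\Omega/\partial\xi_1,\dots,\partial\Omega/\partial\xi_r$ for the norm $\|R\|_\Omega^2=\operatorname{tr}\{(\Omega^{-1}R)^2\}$. Equivalently, $\pi^R$ is a constant multiple of the volume density of the metric
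$$\|\dot\xi\|=\min_{\kappa\in\mathbb R}\|\dot\Omega-\kappa\Omega\|_\Omega,\tag{2.2}$$
where $\dot\Omega$ is the derivative of $\Omega$ in the direction $\dot\xi$. Both (2.1) and (2.2) are unchanged when $\Omega$ is multiplied by a smooth positive function of $\xi$. The measure $\pi^R(\xi)\,d\xi$ does not depend on the parameterization.

We call the posterior *proper* or *improper* according as
$$\mathcal Z(y)=\int L(\xi\mid y)\,\pi^R(\xi)\,d\xi$$
is finite or infinite. The integral vanishes only if $\det I_R\equiv0$, in which case there is no reference prior at all.

The independence Jeffreys prior replaces $I_R$ by the Gram matrix $I_J$ formed in the same way from the full $n\times n$ matrix $\Sigma=\operatorname{Cov}(Y)/\sigma^2$. For a constant mean, the Jeffreys-rule prior has the further factor $(\mathbf 1'\Sigma^{-1}\mathbf 1)^{1/2}/\sigma$.

Throughout, $c$ and $C$ are positive constants that do not depend on $\xi$. For numbers or forms, $R\asymp S$ means $cS\le R\le CS$.

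**3. Posterior propriety.** We describe the model in Section 3.1 and bound the two factors of the integrand in Sections 3.2 and 3.3. The bounds are combined in Section 3.4.

3.1. *Geometrically anisotropic correlation functions.* Let $p\ge2$ and $h_{ij}=x_i-x_j$. For a function $g$ and a matrix $B$, let $[g]_B$ be the $n\times n$ matrix with entries $g(h_{ij}'Bh_{ij})$. The model is
$$\Omega=(\Sigma_A+\tau I)|_H,\qquad \Sigma_A=[\varphi]_A,$$
where $A$ ranges over all positive definite $p\times p$ matrices. Either $\tau=0$ (no nugget) or $\tau>0$ is unknown. The function $\varphi$ and its smoothness index $\nu$ come from Table 1, and are known unless stated otherwise.

TABLE 1. *Correlation functions, in terms of the squared distance $s$*

| Family | $\varphi(s)$ | Index |
|---|---|---|
| Matérn | $2^{1-\nu}\Gamma(\nu)^{-1}s^{\nu/2}\mathcal K_\nu(\sqrt s)$ | $0<\nu<\infty$ |
| Power exponential | $\exp(-s^\nu)$ | $0<\nu<1$ |
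| Squared exponential | $\exp(-s)$ | $\nu=\infty$ |
| Rational quadratic | $(1+s)^{-\gamma}$, $\gamma>0$ | $\nu=\infty$ |

We regard a pair $e=\{i,j\}$ as an edge on the vertex set $\{1,\dots,n\}$, and let $\mu_e\in\mathbb R^n$ be the difference of the $i$th and $j$th coordinate vectors. A forest is a set of edges without a cycle.

ASSUMPTION $\mathcal A1(j)$. No nonzero polynomial of degree at most $j$ vanishes on the design, and $n>q_j$.

ASSUMPTION $\mathcal A2$. For every forest with at most $p$ edges, the corresponding vectors $h_{ij}$ are linearly independent.

We always assume $\mathcal A1(k)$. Almost every design with $n>q_j$ satisfies $\mathcal A1(j)$ and $\mathcal A2$. For $j\ge1$, a Cartesian grid with more than $j$ levels per coordinate satisfies $\mathcal A1(j)$.

3.2. *Behavior of the integrated likelihood.* Write
$$A=U\operatorname{diag}(a_1^2,\dots,a_p^2)U',\quad z=U'x,\quad \varepsilon^2=\operatorname{tr}A,\quad B=A/\varepsilon^2,$$
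with $U$ orthogonal, and put $\varepsilon_*=\min(\varepsilon,1)$ and $d_{ij}^2=h_{ij}'Ah_{ij}$. Small $\varepsilon$ means that all ranges are long.

The first lemma is a variant of standard stability bounds for kernel matrices [Wendland (2005), Chapter 12].

LEMMA 3.1. *Let $\nu<\infty$ and let $A$ be positive semidefinite.*

(a) *Let $S\subset\{1,\dots,n\}$ and $0<d\le1$. If $d_{ij}\ge d$ whenever $i\in S$ and $j\notin S$, then*
$$\Sigma_A(\lambda)\ge c\,d^{2\nu}\Big(\sum_{i\in S}\lambda_i\Big)^2.$$
*The constant depends only on $n$, $p$ and $\varphi$, and is locally uniform in $\nu$. In particular, $\Sigma_A\ge cd^{2\nu}I$ if $d_{ij}\ge d$ for all $i\ne j$.*

(b) *Under $\mathcal A2$, for each $A$ there is a forest $F$ with at most $p-1$ edges such that*
$$\Sigma_A(\lambda)\ge c\,\varepsilon_*^{2\nu}\operatorname{dist}^2(\lambda,\operatorname{span}\{\mu_e:e\in F\}).$$
*If $k\ge1$, then $\Sigma_A\ge c\varepsilon_*^{2\nu}I$ on $H$.*

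At long ranges a smooth process is close to a random polynomial; see Muré (2021) and Barthelmé and Usevich (2021) for the case of a fixed shape $B$. We need a version that is uniform in $B$. For $\varepsilon\le1$ and a multi-index $\alpha$ with $|\alpha|\le\nu$, put
$$w_\alpha=\varepsilon^{-2\nu}a^{2\alpha}\ \text{ if }|\alpha|<\nu,\qquad w_\alpha=\varepsilon^{-2\nu}a^{2\alpha}\log(e/\varepsilon)\ \text{ if }|\alpha|=\nu .$$
For $\varepsilon>1$ put $w_\alpha=0$.

LEMMA 3.2. *For the Matérn family, uniformly in $A$ and $\lambda\in\mathbb R^n$,*
$$\varepsilon_*^{-2\nu}\Sigma_A(\lambda)\asymp\Sigma_{A/\varepsilon_*^2}(\lambda)+\sum_{|\alpha|\le\nu}w_\alpha\lambda(z^\alpha)^2.$$

Define a form on $H$ by $M_A(\lambda)=|\lambda|^2+\sum_{k<|\alpha|\le\nu}w_\alpha\lambda(z^\alpha)^2$.

PROPOSITION 3.3. *Consider the Matérn model without nugget, with $\nu\ge k+1$, under $\mathcal A1(\lfloor\nu\rfloor)$. Then*
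$$\det M_A\asymp\prod_{k<|\alpha|\le\nu}(1+w_\alpha).\tag{3.1}$$

(a) *Fix $\delta>0$. If $\varepsilon\le1$ and $h_{ij}'Bh_{ij}\ge\delta$ for all $i\ne j$, then $L\ge c(\det M_A)^{-1/2}$.*

(b) *Assume $\mathcal A2$, and that $k\ge1$ or $p=2$. Suppose that the data are not the values of a polynomial of degree at most $\nu$, and have no ties if $k=0$. Let $\theta$ be the minimum of $1$ and the least eigenvalue of $\varepsilon_*^{-2\nu}\Omega$. Then, for all $A$,*
$$c\theta M_A\le\varepsilon_*^{-2\nu}\Omega\le CM_A,\qquad L\le C\theta^{(m-1)/2}(\det M_A)^{-1/2}.$$
*If $k\ge1$, then $\theta\ge c$.*

These three results are proved in Appendix A.2. Bounding the likelihood through the least eigenvalue follows Muré (2021).

3.3. *Behavior of the prior.* The upper bound says that a set of mutually comparable covariance matrices has bounded prior mass. It applies a familiar principle of tame geometry [Yomdin and Comte (2004)].

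PROPOSITION 3.4. *Let $\varphi$ be known. There is a constant $C$ such that, for every positive definite form $M$ on $H$ and every $\theta\in(0,1]$,*
$$\pi^R\{\xi:\theta M\le\varsigma\Omega\le M\text{ for some }\varsigma>0\}\le C\theta^{-r}.$$
*The same holds, uniformly in $U$, for the reference prior of the submodel in which $U$ is fixed.*

The lower bound is the main step toward impropriety. Let $\mathcal B$ be the set of positive semidefinite matrices of trace one with $h_{ij}'Bh_{ij}>0$ for all $i\neq j$, and put $\Pi_B=[(-s)^{k+1}]_B$.

PROPOSITION 3.5. *Suppose that part of the parameter space has smooth coordinates $(V,\eta)$, where $V=tB$ is positive definite, $t=\operatorname{tr}V$ is large, and $(B,\eta)$ lies in a compact set $K\subset\mathcal B\times\mathbb R^d$, $d\ge0$. Suppose also that, for a smooth positive function $f$ and a fixed subspace $H'\subset H$:*

(i) *on $H'$ we have $\Omega/f=t\Pi_B+G(B,\eta)+R$, where $G$ is $C^1$ near $K$, and $R$ and its first derivatives in $(\log t,B,\eta)$ tend to zero uniformly as $t\to\infty$;*

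(ii) *the vector of moments $\lambda(x^\alpha)$, $|\alpha|=k+1$, takes every value as $\lambda$ ranges over $H'$;*

(iii) *at each point of $K$, the forms $G,\partial G/\partial\eta_1,\dots,\partial G/\partial\eta_d$ are linearly independent on $H'\cap H_{k+1}$.*

*Then, for all sufficiently large $t$,*
$$\pi^R(V,\eta)\ge c\det(I+V)^{-(p+1)/2}.\tag{3.2}$$

Both propositions are proved in Appendix A.3.

3.4. *Results on posterior propriety.* Define
$$T(s)=\sum_{l=0}^\infty(s-l)_+,\qquad N_p=\sum_{1\le i\le p/2}\binom{p+1-2i}{2},$$
and let $\nu_p$ be the largest solution of
$$T(\nu_p-p)=N_p.\tag{3.3}$$
Since $T(p-2)=\binom{p-1}2\le N_p$, we have $\nu_p\ge2p-2$. Since $T(s)\sim s^2/2$ and $N_p\sim p^3/12$, we have $\nu_p\sim(p^3/6)^{1/2}$.

TABLE 2. *The upper threshold*

| $p$ | 2 | 3 | 4 | 5 | 6 | 10 |
|---|---|---|---|---|---|---|
| $\nu_p$ | 2 | 4 | 6 | 33/4 | 53/5 | 64/3 |

THEOREM 3.6. *The reference posterior is improper for every $y$ in each of the following cases.*

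(a) *The nugget is unknown, $k+1\le\nu\le\infty$, $\mathcal A1(k+1)$ holds and $n\ge q_{k+1}+3$. If $\nu<k+2$, we also require either $\mathcal A2$ or that $n$ exceed a constant depending only on $(p,k,\nu)$.*

(b) *There is no nugget, the family is Matérn, $k+1\le\nu\le k+\nu_p$, and $\mathcal A1(2\lfloor\nu\rfloor-k-1)$ holds.*

(c) *The family is Matérn, with or without nugget, and $\nu$ is a component of $\xi$ ranging over an open interval that meets $(k+1,k+2)$. Assumption $\mathcal A1(k+1)$ holds and $n\ge q_{k+1}+3$.*

THEOREM 3.7. *If $k=0$, suppose that the data have no ties. The reference posterior is proper in each of the following cases.*

(a) *The index satisfies $\nu<k+1$, with or without nugget, and either $k=0$ or $\mathcal A2$ holds.*

(b) *There is no nugget, the family is Matérn, $\nu>k+\nu_p$, and $k\ge1$ or $p=2$. Assumptions $\mathcal A1(2\lfloor\nu\rfloor-k-1)$ and $\mathcal A2$ hold, and the data are not the values of a polynomial of degree at most $\nu$.*

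Together the theorems give the three statements of the Introduction. We claim no priority for rough planar models in Theorem 3.7(a), which may overlap with Kazianka (2013). That part is included to show that the lower threshold is sharp.

COROLLARY 3.8. *The independence Jeffreys posterior is improper for every $y$ in all cases of Theorem 3.6. In case* (b) *with $k=0$, so is the Jeffreys-rule posterior whenever $T(\nu)\le(p-1)(\nu-1)$. This includes $\nu=5/2$ for $p\ge4$ and $\nu=3/2$ for $p\ge5$.*

The theorems and the corollary are proved in Appendix A.4.

3.5. *Discussion and open cases.* The mechanism is easiest to see for a constant mean. At long ranges, a differentiable process looks like noise plus a linear function whose gradient has a large covariance matrix $V$. Let one eigenvalue $v$ of $V$ grow while the others stay bounded. The likelihood loses a factor $v^{-1/2}$, and this rate does not improve with $n$, because only one gradient is observed. The Fisher metric, however, resolves the leading eigenvector to within an angle $v^{-1/2}$. The prior therefore gains a factor $v^{(p-1)/2}$ relative to $dv/v$, and the integral diverges once $p\ge2$.

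The right side of (3.2) is the hierarchical Jeffreys prior studied by Berger, Strawderman and Tang (2005). The gain reflects the tendency of Jeffreys priors to separate eigenvalues, noted by Yang and Berger (1994). Without a nugget, a smoother process also produces large quadratic and higher terms, each of which costs the likelihood a further factor. Equation (3.3) is the point at which these costs balance the gain.

Truncation only hides the problem. On $\{\tau\ge\tau_0\}$ the prior is proper, by Proposition 3.4. Under Theorem 3.6(a), it follows that the truncated posterior probability of any fixed set $\{\tau\ge\tau_1\}$, $\tau_1>0$, tends to zero as $\tau_0\to0$, whatever the data.

Two cases without a nugget are not settled here. One is $\nu=\infty$. The other is $k=0$, $p\ge3$ and $\nu>\nu_p$, where several pairs of design points can nearly coincide at once in the metric $A$, so that Proposition 3.3(b) does not apply. We do not claim that $\nu_p$ is the true endpoint in that case.

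**4. A prior with uniform orientation.** Since the divergence comes from the weight given to orientations, we can try removing that weight. Give $U$ the Haar probability distribution. Given $U$, use the reference density $(\det I_R)^{1/2}$ of the submodel with parameters $(a_1,\dots,a_p)$ and, if present, $\tau$. This requires only Paulo's formula in rotated coordinates.

THEOREM 4.1. *Consider the Matérn family with any known $\nu$, with or without nugget, and assume $\mathcal A1(\max\{k,\lfloor\nu\rfloor\})$. The prior with uniform orientation has a proper posterior for Lebesgue almost every $y$.*

The proof is given in Appendix A.5. We have not studied the frequentist coverage of this prior.

## APPENDIX

**A.1. Auxiliary facts.**

FACT 1. For a symmetric $R$, $|R(\lambda,\mu)|\le\|R\|_\Omega\,\Omega(\lambda)^{1/2}\Omega(\mu)^{1/2}$. Also, $y'\Omega^{-1}y\ge(\lambda'y)^2/\Omega(\lambda)$ for nonzero $\lambda\in H$.

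FACT 2. If $V$ has eigenvalues $v_1>\dots>v_p$ and eigenvector matrix $U$, then $dV=c\prod_{i<j}(v_i-v_j)\,dv\,dU$ [Muirhead (1982)]. The metric $\|\dot W\|_W$ on positive definite matrices is homogeneous and has volume element $c(\det W)^{-(p+1)/2}dW$. Two matrices within distance $x$ satisfy $e^{-x}W\le W^\star\le e^xW$.

FACT 3. In the Matérn case, $\varphi(|x|^2)$ has spectral density $c(1+|\omega|^2)^{-\nu-p/2}$. In the power exponential case the spectral density is bounded below by such a function [Blumenthal and Getoor (1960)].

FACT 4. In the Matérn case, as $s\to0$,
$$\varphi(s)=\sum_{0\le j<\nu}c_j(-s)^j+\psi(s)+O\big(s^{\lfloor\nu\rfloor+1}\log(1/s)\big),\qquad c_j>0.$$
If $\nu$ is not an integer, $\psi(s)=c_\nu s^\nu$ with $c_\nu\ne0$. If it is, $\psi(s)=(-s)^\nu\{c_\nu\log(1/s)+c_\nu'\}$ with $c_\nu>0$. The expansion comes from convergent series [Abramowitz and Stegun (1964), 9.6.2, 9.6.10 and 9.6.11]. It can be differentiated in $s$, and also in $\nu$ away from the integers. When $\nu=\infty$, $\varphi(s)=\sum_jc_j(-s)^j$ near zero, with all $c_j>0$.

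FACT 5. Let $j\ge1$, $\lambda\in H_{j-1}$ and $\omega\sim\mathsf N(0,B)$. Then
$$[(-s)^j]_B(\lambda)=c\,\mathbb E\big\{\lambda((\omega'x)^j)^2\big\},$$
with $c$ depending only on $j$. Indeed, $(h'Bh)^j$ is proportional to $\mathbb E(\omega'h)^{2j}$, and only the middle term of the binomial expansion survives. In particular, $[s^j]_B$ vanishes on $H_j$.

FACT 6. The real field with all Pfaffian functions on Euclidean spaces adjoined is o-minimal [Wilkie (1999)]. In an o-minimal structure, the members of a definable family of sets have a uniformly bounded number of connected components [van den Dries (1998), Chapter 3].

Every function in Table 1 is definable in Wilkie's structure. For the Matérn family, put $g(w)=\mathcal K_\nu(e^w)$ and $v=g'/g$. Bessel's equation gives $v'=e^{2w}+\nu^2-v^2$, so $(e^w,v,g)$ is a Pfaffian chain on $\mathbb R$.

**A.2. Proofs of Section 3.2.**

PROOF OF LEMMA 3.1. Let $\|\cdot\|$ be the Sobolev norm of order $\nu+p/2$. Fact 3 and the Cauchy–Schwarz inequality give
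$$\Big|\sum_i\lambda_if(A^{1/2}x_i)\Big|^2\le C\|f\|^2\,\Sigma_A(\lambda).\tag{A.1}$$
Take a smooth $\chi$ supported in the open unit ball with $\chi(0)=1$, and set
$$f(x)=1-\prod_{i\in S}\{1-\chi((x-A^{1/2}x_i)/d)\}.$$
Then $f(A^{1/2}x_i)$ is $1$ for $i\in S$ and $0$ otherwise. The function $x\mapsto f(dx)$ has bounded derivatives and a support of bounded volume. Hence $\|f\|^2\le Cd^{-2\nu}$, which proves (a).

By $\mathcal A2$, there is $\delta_0\in(0,1]$ such that every forest with $p$ edges has an edge with $d_{ij}\ge\delta_0\varepsilon$. Join $i$ and $j$ when $d_{ij}<\delta_0\varepsilon_*$. A spanning forest $F$ of this graph has at most $p-1$ edges. Apply (a) to each connected component $S$. The indicators of the components span the orthogonal complement of $\{\mu_e:e\in F\}$, which gives the inequality in (b).

If $k\ge1$, no nonzero combination of these $\mu_e$ lies in $H$, because the corresponding $h_{ij}$ are independent. There are finitely many forests, so the distance is at least $c|\lambda|$ on $H$. □

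PROOF OF LEMMA 3.2. We may assume $\varepsilon\le1$. Put $z_j=U'x_j$ and
$$F(\omega)=\sum_j\lambda_j\exp\{\mathrm i\,\omega'\operatorname{diag}(a/\varepsilon)z_j\}.$$
By Fact 3,
$$\varepsilon^{-2\nu}\Sigma_A(\lambda)=c\int|F(\omega)|^2(\varepsilon^2+|\omega|^2)^{-\nu-p/2}\,d\omega.\tag{A.2}$$
This is at least $\Sigma_B(\lambda)$, and the part over $|\omega|>1$ is at most $C\Sigma_B(\lambda)$.

Let $\|\cdot\|_\varepsilon$ be the $L^2$ norm on the unit ball with the weight in (A.2). Let $P$ be the Taylor polynomial of $F$ at zero of degree $J=\lfloor\nu\rfloor$. The points $\operatorname{diag}(a/\varepsilon)z_j$ stay bounded. So (A.1), applied with a fixed cutoff, gives $|\partial^\alpha F(\omega)|^2\le C\Sigma_B(\lambda)$ for $|\omega|\le1$ and $|\alpha|=J+1$. Since $J+1>\nu$, it follows that $\|F-P\|_\varepsilon^2\le C\Sigma_B(\lambda)$. Thus (A.2) is comparable to $\Sigma_B(\lambda)+\|P\|_\varepsilon^2$.

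Now $|\partial^\alpha F(0)|=(a/\varepsilon)^\alpha|\lambda(z^\alpha)|$. In polar coordinates, the homogeneous part $P_j$ of $P$ satisfies
$$\|P_j\|_\varepsilon^2\asymp\sum_{|\alpha|=j}w_\alpha\lambda(z^\alpha)^2.$$
It remains to show that $\|P_j\|_\varepsilon\le C\|P\|_\varepsilon$. For $j<\nu$, restrict the integral to $|\omega|\le\varepsilon$, rescale, and use the equivalence of norms on polynomials of degree at most $J$. The case $j=\nu$ then follows from the triangle inequality. □

PROOF OF PROPOSITION 3.3. The functionals $\lambda\mapsto\lambda(z^\alpha)$, $k<|\alpha|\le\nu$, are linearly independent on $H$ for each $U$. By compactness their Gram matrix is comparable to the identity, which gives (3.1).

Put $\tilde\Omega=\varepsilon_*^{-2\nu}\Omega$. By Lemma 3.2,
$$\tilde\Omega\le CM_A,\qquad\tilde\Omega+I\ge cM_A.\tag{A.3}$$
In (a), Lemma 3.1(a) gives $\tilde\Omega\ge cI$. Hence $y'\tilde\Omega^{-1}y\le C$, and the claim follows.

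In (b), (A.3) gives $\tilde\Omega\ge c\theta M_A$. Choose a fixed $\lambda\in H_{\lfloor\nu\rfloor}$ with $\lambda'y\neq0$. Then Fact 1 shows that $y'\tilde\Omega^{-1}y\ge c$. If $k\ge1$, Lemma 3.1(b) gives $\theta\ge c$, and we are done.

If $k=0$ and $p=2$, the forest has at most one edge $e$. So $\tilde\Omega\ge cI$, and hence $\tilde\Omega\ge cM_A$, on a subspace of codimension one. By interlacing, $\det\tilde\Omega\ge c\theta\det M_A$. When $\theta$ is small, the corresponding unit eigenvector $\lambda$ is within $C\theta^{1/2}$ of $\mathbb R\mu_e$. Since there are no ties, $|\lambda'y|\ge c$. Therefore $y'\tilde\Omega^{-1}y\ge c/\theta$ for all $A$, and (2.1) gives the bound. □

**A.3. Proofs of Section 3.3.**

PROOF OF PROPOSITION 3.4. Choose a basis of $H$ in which $M=I$, and put $R=\Omega/\operatorname{tr}\Omega$ in that basis. The entries of $R$ lie in $[-1,1]$. On the set in question $R\ge(\theta/m)I$, so (2.2) is at most $m/\theta$ times the Frobenius norm of $\dot R$. By the Cauchy–Binet formula,
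$$\pi^R(\xi)\le C\theta^{-r}\sum_{\mathcal I}|\det(\partial R_{\mathcal I}/\partial\xi)|,$$
where $\mathcal I$ runs over the choices of $r$ entries.

By the area formula, each determinant integrates to at most $2^r$ times the largest number of regular points in a fiber of $R_{\mathcal I}$. A regular point is isolated in its fiber. The fibers form a definable family, indexed by the value, the basis and, for the submodels, $U$. Fact 6 bounds the number of isolated points uniformly. □

PROOF OF PROPOSITION 3.5. Replace $\Omega$ by $\Omega/f$. Fix a point and work in an orthonormal eigenbasis $u=u_1,\dots,u_p$ of $B$, with eigenvalues $b_1\ge\dots\ge b_p$. Then $b_1\ge1/p$ and $v_i=tb_i$.

Take a tangent vector $(\dot B,\rho,\dot\eta)$, where $\operatorname{tr}\dot B=0$ and $\rho=\dot t/t$, and take any $\kappa\in\mathbb R$. Put
$$\Delta=\|\dot\Omega-\kappa\Omega\|_\Omega,\qquad\Lambda=|\dot B|+|\rho|+|\dot\eta|+|\kappa|,\qquad D=\dot B+\frac{\rho-\kappa}{k+1}B,$$
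where $|\cdot|$ denotes Euclidean norms. Since $\Pi_B$ is homogeneous of degree $k+1$ in $B$, condition (i) gives, on $H'$,
$$\dot\Omega-\kappa\Omega=t\,\partial_B\Pi[D]+\mathcal E,\qquad\mathcal E=\partial_BG[\dot B]+\partial_\eta G[\dot\eta]-\kappa G+o(\Lambda).\tag{A.4}$$
Here $o(\cdot)$ is uniform as $t\to\infty$, and $|\mathcal E|\le C\Lambda$.

By (ii), there are uniformly bounded $\lambda^1,\dots,\lambda^p\in H'$ with $\lambda^i((\omega'x)^{k+1})=(\omega'u)^k(\omega'u_i)$ for all $\omega$. By Fact 5 and the formula for Gaussian moments, the matrix $\Pi_B(\lambda^i,\lambda^j)$ is a constant multiple of
$$\Psi(B)=(u'Bu)^kB+2k(u'Bu)^{k-1}Buu'B.$$
This identity holds for variable $B$, with the basis held fixed. At the chosen point it gives $\Omega(\lambda^i)\le C(1+v_i)$. The derivative $S=\partial_B\Psi[D]$ has entries
$$S_{11}=(k+1)(2k+1)b_1^kD_{11},\qquad S_{1j}=(2k+1)b_1^kD_{1j},$$
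$$S_{ij}=b_1^kD_{ij}+kb_1^{k-1}b_iD_{11}1_{\{i=j\}},\qquad i,j\ge2.$$
Evaluate (A.4) at $(\lambda^i,\lambda^j)$, apply Fact 1, and solve this triangular system for $D$. Since $(1+v_1)b_i\le1+v_i$, we obtain
$$t|D_{ij}|\le C\Delta\sqrt{(1+v_i)(1+v_j)}+C\Lambda\qquad\text{for all }i,j.\tag{A.5}$$

We next show that $\Lambda\le C\Delta$. By (A.5), $|D|\le C\Delta+o(\Lambda)$. Taking the trace of $D$ gives the same bound for $|\rho-\kappa|$, and hence for $|\dot B|$. On $H'\cap H_{k+1}$, the form $\Pi_B$ vanishes for every $B$, and $\Omega$ is bounded. So Fact 1 and (A.4) give, on that subspace,
$$|\partial_\eta G[\dot\eta]-\kappa G|\le C\Delta+o(\Lambda).$$
By (iii) and compactness, $|\dot\eta|+|\kappa|\le C\Delta+o(\Lambda)$. Adding these bounds gives $\Lambda\le C\Delta$ for large $t$.

Finally, $\dot V=tD+\{\rho-(\rho-\kappa)/(k+1)\}V$. Together with (A.5), this yields
$$\|\dot V\|_{I+V}+|\dot\eta|\le C\Delta.$$
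Minimizing over $\kappa$ shows that (2.2) dominates a multiple of the product metric on the left. Fact 2 now gives (3.2). □

**A.4. Proofs of Section 3.4.** In this section eigenvalues are in decreasing order. Both theorems depend on the exponent
$$E(s)=\sum_{i=1}^p\{T(s_i)-(p+1-2i)s_i\},\qquad s_1=\nu-k-1,\quad s_2,\dots,s_p\ge0.$$
For an integer $b\ge1$ we have $T(s)-bs\ge-\binom b2$ for all $s\geq0$, and $T(s)-bs=T(s-b)-\binom b2$ for $s\ge b-1$. For $b\le0$, the minimum of $T(s)-bs$ over $s\ge0$ is zero. Hence, if $s_1\ge p-2$,
$$\min_{s_2,\dots,s_p}E(s)=T(\nu-k-p)-N_p,\quad\text{attained at }s_i=(p-2i)_+.\tag{A.6}$$

PROOF OF THEOREM 3.6. *Step 1: coordinates.* For small $\varepsilon$ define $f$, $t$ and $G^0_B$ as follows.

| Case | $f$ | $t$ | $G^0_B$ |
|---|---|---|---|
| $\nu=k+1$ | $\varepsilon^{2\nu}$ | $c_\nu\log\varepsilon^{-2}$ | $[\psi]_B$ |
| $k+1<\nu<k+2$, or $\nu\ge k+2$ without nugget | $\varepsilon^{2\nu}$ | $c_{k+1}\varepsilon^{2k+2}/f$ | $[\psi]_B$ |
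| $\nu=k+2$ with nugget | $\varepsilon^{2k+4}\log\varepsilon^{-2}$ | $c_{k+1}\varepsilon^{2k+2}/f$ | $c_{k+2}[(-s)^{k+2}]_B$ |
| $\nu>k+2$ with nugget | $\varepsilon^{2k+4}$ | $c_{k+1}\varepsilon^{2k+2}/f$ | $c_{k+2}[(-s)^{k+2}]_B$ |

In each row $t$ increases to infinity as $\varepsilon\downarrow0$, so $V=tB$ can replace $A$ as a coordinate. Without a nugget, put $G=G^0$. With a nugget, $\tau/f$ is a component of $\eta$ and $G=G^0+(\tau/f)I$. In case (c), $\nu$ is also a component of $\eta$, restricted to a compact subinterval of $(k+1,k+2)$.

In cases (a) and (c) take $H'=H$. In case (b) put $J^*=2\lfloor\nu\rfloor-k-1$ and
$$H'=\{\lambda:\lambda(x^\alpha)=0\text{ for }|\alpha|\le J^*,\ |\alpha|\ne k+1\},$$
which equals $H$ when $\nu<k+2$. On this space $[s^j]_B$ vanishes for $k+1<j\le\nu$. Indeed, it is a combination of products $\lambda(x^\alpha)\lambda(x^\beta)$ with $|\alpha|+|\beta|=2j$, while a nonzero product has total degree $2k+2$ or at least $2\lfloor\nu\rfloor+1$.

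Facts 4 and 5 now give the expansion in condition (i) of Proposition 3.5. In the third row, $R$ and its derivatives are $O(1/\log\varepsilon^{-1})$. In the other rows they are bounded by a positive power of $\varepsilon$, since passing from $\log\varepsilon$ to $\log t$ costs at most a factor $\log\varepsilon^{-1}$. Condition (ii) follows from $\mathcal A1$.

*Step 2: a divergent region.* Suppose that $H'=H$ and that (iii) holds at $(u_0u_0',\eta_0)$ for some unit vector $u_0$. We show that $\mathcal Z(y)=\infty$. By continuity we may assume that $u_0u_0'\in\mathcal B$, and that (iii) holds on a compact neighborhood $K$ of this point.

Let $v_1$ be large, let $v_2,\dots,v_p\le1$, let the leading eigenvector $u$ be close to $u_0$, and let $\eta$ be close to $\eta_0$. Then $B=uu'+O(1/t)$, so $\Omega/f\le t\Pi_{uu'}+CI$. By Fact 5, $\Pi_{uu'}$ has rank at most one, and so $\det(\Omega/f)\le Ct$. Also $\Omega/f\ge cI$, by the nugget or by Lemma 3.1(a). Hence $L\ge cv_1^{-1/2}$. By (3.2) and Fact 2,
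$$\mathcal Z(y)\ge c\int^\infty v_1^{-1/2}\,v_1^{-(p+1)/2}\,v_1^{p-1}\,dv_1=c\int^\infty v_1^{(p-4)/2}\,dv_1=\infty.$$

*Step 3: case* (a). By Step 2, it suffices to find a unit vector $u$ such that $G^0_{uu'}$ is not a multiple of $I$ on $H_{k+1}$. This space has dimension at least three.

Let $\nu\ge k+2$. On $H_{k+1}$, Fact 5 gives $G^0_{uu'}(\lambda)=c\lambda((u'x)^{k+2})^2$, which has rank at most one. If it vanished for all $u$, then $H_{k+2}=H_{k+1}$. The restrictions to the design of the polynomials of degree at most $k+1$ would then be closed under multiplication by the coordinates. They would therefore fill $\mathbb R^n$, contradicting $H_{k+1}\ne\{0\}$.

Let $\nu<k+2$, so that $G^0_{uu'}(\lambda)=2\sum_{i<j}\lambda_i\lambda_j\psi((u'h_{ij})^2)$. Under $\mathcal A2$ no two of these $h_{ij}$ are parallel. So for each pair there is a point of the sphere at which its coefficient is the only one that is not smooth in $u$. If $G^0_{uu'}$ were always a multiple of $I$ on $H_{k+1}$, each form $\lambda_i\lambda_j$ would be as well. Having rank at most two, each would vanish there. This is impossible, since a nonzero contrast has at least two nonzero entries.

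Now let $\nu<k+2$ without $\mathcal A2$. Choose $u$ with distinct projections $\zeta_i=u'x_i$, labeled in increasing order, and put $q=q_{k+1}$. Any $q+1$ points support a unit vector $\lambda\in H_{k+1}$. If their projections have diameter $\bar d$ and least spacing $\underline d$, then
$$c\,\underline d^{\,2\nu}\le G^0_{uu'}(\lambda)\le C\bar d^{\,2\nu},$$
with constants depending only on $(p,k,\nu)$. The upper bound holds because $G^0_{uu'}(\lambda)$ is homogeneous of degree $2\nu$ in the projections; for integer $\nu$ this uses Fact 5. The lower bound follows from Lemma 3.1(a), since $G^0_{uu'}(\lambda)=\lim_{\varepsilon\to0}\varepsilon^{-2\nu}\Sigma_{\varepsilon^2uu'}(\lambda)$.

Put $d_0=\min_i(\zeta_{i+q}-\zeta_i)$. Some unit vector of $H_{k+1}$ gives a value at most $Cd_0^{2\nu}$. If $n>bq^2$ for a positive integer $b$, the points with indices $1+lbq$, $0\le l\le q$, support one with value at least $c(bd_0)^{2\nu}$. For large $b$ these values differ, as required.

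*Step 4: case* (c). Fix $u$ with distinct projections $\zeta_i$, and write
$$G^0_\nu(\lambda)=c_\nu\sum_{i,j}\lambda_i\lambda_j|\zeta_i-\zeta_j|^{2\nu}.$$
Take an element of $H_{k+1}$ with maximal support. Pass to the subspace that vanishes at an extreme point of that support, and repeat. This gives three nonzero contrasts whose projected supports have different diameters.

The three resulting functions $G^0_\nu(\lambda)/c_\nu$ are exponential sums in $\nu$ with different leading exponents, so they are linearly independent on every interval. Thus, on every interval, the forms $G^0_\nu$ span a space of dimension at least three.

Suppose that $G^0_\nu$, $\partial_\nu G^0_\nu$ and $I$ were dependent for all admissible $\nu$. Then on some subinterval $G^0_\nu$ would have a constant direction modulo $I$, and the span would have dimension at most two. So the three forms are independent at some $\nu$, and Step 2 applies with or without nugget.

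*Step 5: case* (b). Here $H'\cap H_{k+1}=H_{J^*}\ne\{0\}$. On this space $G^0_B=\lim_{\varepsilon\to0}\varepsilon^{-2\nu}\Sigma_{\varepsilon^2B}$, which is positive definite for $B\in\mathcal B$ by Lemma 3.1(a). So (iii) holds on every compact subset of $\mathcal B$. If $\nu=k+1$, Step 2 finishes the proof.

Otherwise $s_1=\nu-k-1>0$. Choose $s_1/2\ge s_2\ge\dots\ge s_p\ge0$. Consider the region in which $v_1$ is large,
$$3^{-i}v_1^{s_i/s_1}\le v_i\le2\cdot3^{-i}v_1^{s_i/s_1}\qquad(i\ge2),$$
and the leading eigenvector satisfies $(u'h_{ij})^2\ge p\delta$ for all $i\neq j$. For small $\delta$ the last condition has positive Haar measure, and it implies $h_{ij}'Bh_{ij}\ge\delta$.

In this region $v_i\asymp\varepsilon^{-2s_i}$, and $v_i-v_j\asymp v_i$ for $i<j$. Integrating (3.2) over $U$ and $v_2,\dots,v_p$ leaves prior mass at least
$$c\,\varepsilon^{-\sum_i(p+1-2i)s_i}\,dv_1/v_1.$$

For the likelihood, note that $a_i^2\asymp\varepsilon^{2+2(s_1-s_i)}$. Apart from the logarithmic factor, the monomial $z_1^{k+l}z_i$ has weight $w_\alpha\asymp\varepsilon^{2(l-s_i)}$. Every other monomial of degree greater than $k$ has at least two factors among $z_2,\dots,z_p$. Since $s_2\le s_1/2$, its weight is at most $C\varepsilon^{2(|\alpha|-k-1)}$, again apart from the logarithm. The logarithm occurs only for $|\alpha|=\nu$, and is absorbed by a positive power of $\varepsilon$ except for the monomial $z_1^\nu$. Proposition 3.3(a) therefore gives
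$$L\ge c\,\varepsilon^{\sum_iT(s_i)}(\log\varepsilon^{-1})^{-1/2},$$
and hence
$$\mathcal Z(y)\ge c\int^\infty v_1^{-E(s)/(2s_1)}(\log v_1)^{-1/2}\,\frac{dv_1}{v_1}.\tag{A.7}$$
This is infinite if $E(s)\le0$.

If $s_1\le2p-3$, take $s_i=0$ for $i\ge2$. Then $E(s)=T(s_1)-(p-1)s_1\le0$, because this convex function of $s_1$ vanishes at $0$ and at $2p-3$. If $s_1>2p-3$, take $s_i=(p-2i)_+\le s_1/2$. Then $E(s)\le0$ by (A.6) and (3.3). □

PROOF OF THEOREM 3.7. (a) Let $k\ge1$. Lemma 3.1(b) gives $\Omega\ge c(\varepsilon_*^{2\nu}+\tau)I$. The reverse inequality follows from Lemma 3.2 in the Matérn case, and from $1-\varphi(s)\le\min(s^\nu,1)$ in the power exponential case. Thus $L$ is bounded, and the prior is proper by Proposition 3.4.

Let $k=0$, so that $\nu<1$. Take a minimum spanning tree for the distances $d_e=d_{ij}$. Write $\lambda\in H$ as $\sum_e\beta_e\mu_e$ over its $m$ edges, and put $g_e=\min(d_e,1)^{2\nu}+\tau$. We claim that
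$$\Omega(\lambda)\asymp\sum_eg_e\beta_e^2.\tag{A.8}$$
The upper bound holds because $\Omega(\mu_e)\le Cg_e$. For the lower bound, deleting $e$ splits the tree into a set $S$ and its complement, at distance $d_e$ from each other, and $|\beta_e|=|\sum_{i\in S}\lambda_i|$. Lemma 3.1(a) and $|\lambda|^2\ge\beta_e^2/n$ then give $\Omega(\lambda)\ge cg_e\beta_e^2$.

Partition the parameter space according to the tree and the integers $j_e=\lfloor\log_2(g_e/\min_{e'}g_{e'})\rfloor$. By (A.8) and Proposition 3.4, each cell has prior mass at most $C$. Since there are no ties, (A.8) also gives
$$L\asymp\prod_eg_e^{-1/2}\Big\{\sum_e(\mu_e'y)^2/g_e\Big\}^{-m/2}\le C\prod_e2^{-j_e/2}.$$
The sum over cells is finite.

(b) Consider any set of matrices $A$ on which $M_A\asymp M$ for a single form $M$. We claim that it contributes at most $C(\det M)^{-1/2}$ to $\mathcal Z(y)$. By Propositions 3.3(b) and 3.4, the part on which $2^{-l-1}<\theta\le2^{-l}$ contributes at most
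$$C\,2^{lr}\,2^{-l(m-1)/2}(\det M)^{-1/2}.$$
If $k\ge1$, only boundedly many $l$ occur. If $k=0$ and $p=2$, then $r=3$, and $\mathcal A1(3)$ gives $m\ge10$, so the sum over $l$ converges. This proves the claim. In particular the region $\varepsilon>1$, where $M_A=I$, contributes a finite amount.

For $\varepsilon\le1$ put $V=\varepsilon^{-2(\nu-k)}A$, so that $\operatorname{tr}V=\varepsilon^{-2s_1}\ge1$. We show that $I+V\asymp I+V^\star$ implies $M_A\asymp M_{A^\star}$. Taking traces gives $\varepsilon\asymp\varepsilon^\star$, and so $A\le C(A^\star+\varepsilon^{2(\nu-k)}I)$. Tensor powers preserve the order of positive semidefinite matrices, so for $k<j\le\nu$,
$$\varepsilon^{-2\nu}A^{\otimes j}\le C\varepsilon^{-2\nu}(A^\star)^{\otimes j}+C\varepsilon^{2(j-k-1)}I.$$
The sum $\sum_{|\alpha|=j}a^{2\alpha}\lambda(z^\alpha)^2$ is comparable to the form $A^{\otimes j}$ evaluated at $\sum_i\lambda_ix_i^{\otimes j}$. When $j=\nu>k+1$, the last term of the display stays bounded after multiplication by $\log(e/\varepsilon)$. Hence $M_A\le CM_{A^\star}$, and the converse follows by symmetry.

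Now fix integers $j_1\ge\dots\ge j_p\ge0$ and consider the region $2^{j_i}\le1+v_i<2^{j_i+1}$, with all orientations allowed. By Fact 2, the unit neighborhood of the corresponding set of matrices $W=I+V$ has volume at most
$$C\prod_i2^{(p+1-2i)j_i/2}.$$
Taking a maximal separated subset shows that the region is covered by at most a constant times this many unit balls. The claim applies on each ball.

The region with $j_1=0$ thus contributes a finite amount. For $j_1\ge1$ put $s_i=s_1j_i/j_1$, so that $\varepsilon\asymp2^{-j_1/(2s_1)}$ and $1+v_i\asymp\varepsilon^{-2s_i}$. For $0\le l\le s_1$, the monomial $z_1^{k+l}z_i$ has $w_\alpha\ge c\varepsilon^{2l}v_i$, and so $1+w_\alpha\ge c\varepsilon^{-2(s_i-l)_+}$. These monomials are distinct, so (3.1) gives
$$(\det M_A)^{-1/2}\le C\varepsilon^{\sum_iT(s_i)}.$$
The region therefore contributes at most $C\varepsilon^{E(s)}$. By (A.6), $E(s)\ge E_0=T(\nu-k-p)-N_p>0$. Hence
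$$\mathcal Z(y)\le C+C\sum_{j_1\ge1}(1+j_1)^{p-1}2^{-j_1E_0/(2s_1)}<\infty.\qquad\square$$

PROOF OF COROLLARY 3.8. Up to a common factor, $I_J$ and $I_R$ are the Fisher information matrices for $(\log\sigma^2,\xi)$ in the centered data and in the contrasts. The contrasts are a function of the centered data, so $I_J\ge I_R$. This proves the first claim.

For the Jeffreys-rule prior, the integrand has the further factor $(\mathbf 1'\Sigma_A^{-1}\mathbf 1)^{1/2}(y'\Omega^{-1}y)^{-1/2}$. In the region of Step 5 this is at least $c\varepsilon^\nu$, since $c\varepsilon^{2\nu}I\le\Sigma_A\le nI$. Take $s_2=\dots=s_p=0$. Then (A.7) holds with $E(s)$ replaced by $E(s)+\nu=T(\nu)-(p-1)(\nu-1)$. □

**A.5. Proofs of Section 4.**

PROOF OF THEOREM 4.1. Fix $U$, with columns $u_l$. Let $\delta$ be the minimum of $1/2$ and all $|u_l'h_{ij}|$, $i\ne j$. Under Haar measure, $\delta>0$ almost surely and $\log(1/\delta)$ has moments of all orders. The constants below do not depend on $U$.

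Put $A^\circ=A/\varepsilon_*^2$, $f=\varepsilon_*^{2\nu}+\tau$, $\eta=\tau/f$ and $\bar w_\alpha=(1-\eta)w_\alpha$. Lemma 3.1(a) gives $c\delta^{2\nu}I\le\Sigma_{A^\circ}\le nI$, and Lemma 3.2 gives
$$\Omega(\lambda)/f\asymp\Sigma_{A^\circ}(\lambda)+\eta|\lambda|^2+\sum_{k<|\alpha|\le\nu}\bar w_\alpha\lambda(z^\alpha)^2.\tag{A.9}$$
Let $\Xi_j$ be the set of parameters with $2^j\le1+\max_\alpha\bar w_\alpha<2^{j+1}$. The maximum is over the indices in (A.9), and is zero if there are none.

Each of the following operations changes the right side of (A.9) by at most a constant factor.

- Round $\eta$ and each $\bar w_\alpha$ to a power of two, or to zero if it is below $\delta^{2\nu}$.
- If $\operatorname{tr}A^\circ\ge C/\delta^2$ with $C$ large, replace $\Sigma_{A^\circ}$ by $I$. This is justified by diagonal dominance.
- Otherwise, raise every eigenvalue of $A^\circ$ below $\delta^b$ to $\delta^b$. For a large fixed $b$ this is harmless, since $\varphi$ is Hölder continuous and $\Sigma_{A^\circ}\ge c\delta^{2\nu}I$. Then round the eigenvalues to powers of two, which changes the spectral density by a bounded factor.

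On $\Xi_j$ these operations leave at most $C\{j+\log(1/\delta)\}^C$ different forms. By Proposition 3.4, the conditional prior mass of $\Xi_j$ obeys a bound of the same form.

Let $J=\max(k,\lfloor\nu\rfloor)$, and let $y_J$ be the projection of $y$ on $H_J\ne\{0\}$. For $b\ge1$ put $S_b=\{y\in H:|y|=1\le b|y_J|\}$. With respect to the uniform distribution on the unit sphere, $L(\xi\mid\cdot)$ is the density of $Y/|Y|$, where $Y\sim\mathsf N(0,\Omega/f)$. By (A.9), $\mathbb E|Y_J|^2\le C$. On $\Xi_j$ with $j\ge1$, (A.9) and $\mathcal A1(J)$ give a unit vector $\lambda\in H$ with $\operatorname{Var}(\lambda'Y)\ge c2^j$. Therefore
$$\int_{S_b}L(\xi\mid y)\,dy\le\mathbb P(|Y_J|>2^{j/6})+\mathbb P(|\lambda'Y|\le b2^{j/6})\le Cb\,2^{-j/3}.$$
The final bound is trivial for $j=0$.

By Tonelli's theorem, the integral of the normalizing constant over $S_b$ is at most
$$Cb\int\sum_{j\ge0}2^{-j/3}\{j+\log(1/\delta)\}^C\,dU<\infty.$$
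The sets $S_b$ cover almost all of the sphere, and $L$ is homogeneous in $y$. So the normalizing constant is finite for almost every $y$. □
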